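\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Analysis of the Online Santa Claus Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Santa Claus problem, items of value at most one are assigned to $n$ agents as they arrive, with the aim of maximizing the smallest total value held by an agent. Hajiaghayi, Khani, Panigrahi and Springer showed that, in random order, a greedy algorithm that restarts halfway achieves expected value $(1-\e)\opt-O(\log n/\e)$. It is therefore $(1-\e)$-competitive once $\opt=\Omega(\log n/\e^2)$. We give a one-page proof of this theorem, for the same algorithm and with explicit constants. The idea is to compare the algorithm on one half of the input with the optimum on the \emph{other} half. After that comparison, the only probabilistic estimate left concerns independent fair coins. The proof also covers a deterministic integral algorithm, so no rounding is needed. Separately, we show that the threshold $\log n/\e^2$ is tight.
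\end{abstract}

\section{Introduction}

Fair division asks how to share goods among agents who value them differently. The egalitarian answer is to make the worst-off agent as well off as possible. For additive values this is the \emph{Santa Claus problem}~\cite{BS}: given a value $v_{ij}\in[0,1]$ for each agent $i\in[n]$ and item $j\in[m]$, partition the items into bundles $S_1,\dots,S_n$ so as to maximize
\[
  \min_{i\in[n]}\ \sum_{j\in S_i}v_{ij}.
\]

In the online version, the values of an item are revealed on arrival, and the item must then be assigned permanently. Write $\alg$ for the objective value of an algorithm and $\opt$ for the offline optimum. The algorithm has \emph{competitive ratio} $\rho$ with \emph{additive regret} $b$ if $\E[\alg]\ge\rho\cdot\opt-b$ on every instance. When no regret is mentioned, $b=0$. If an adversary chooses the order, no ratio above $1/n$ is possible~\cite{HKPS}, so we work in the following model.

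\begin{definition}[Random-Order Input]
The $m$ items are fixed in advance and arrive in a uniformly random order. Initially the algorithm knows only $n$ and $m$.
\end{definition}

The main theorem of Hajiaghayi, Khani, Panigrahi and Springer~\cite{HKPS} is that a smoothed greedy algorithm is nearly optimal in this model. The difficulty is that the state of the algorithm is correlated with the items still to come. Their proof, like those it builds on~\cite{AD,GM,Mol}, estimates this correlation at every step and adds up the errors. We show that a symmetry of the random order makes these step-by-step estimates unnecessary.

\subsection{Problem Definition}

Let $v^1,\dots,v^m\in[0,1]^n$ be the value vectors in order of arrival, and let $\Delta^n$ be the probability simplex. Splitting the $t$-th item according to $x\in\Delta^n$ gives the agents the values $v^t\circ x=(v^t_1x_1,\dots,v^t_nx_n)$. The split is \emph{integral} if $x$ is one of the unit vectors $\mathbf e_1,\dots,\mathbf e_n$. For a vector $u$ we write $\min u=\min_i u_i$.

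We take $\opt$ to be the fractional optimum, which is at least the integral one. Fix an optimal split of every item \emph{before} the order is drawn. Let $\bar x^t\in\Delta^n$ be the split of the item that lands in position $t$, and let $a^t=v^t\circ\bar x^t$. Then
\[
  a^t\in[0,1]^n
  \qquad\text{and}\qquad
  \sum_{t=1}^m a^t_i\ge\opt\quad\text{for every agent }i.
\]

\subsection{Our Contributions}

Our main contribution is a short proof of the following result, which comprises Theorems~1.4 and~2.1 of~\cite{HKPS}.

\begin{theorem}[Random Order: Upper Bound]\label{thm:intro}
For every $\e\in(0,1)$, smooth greedy with restart satisfies $\E[\alg]\ge(1-\e)\opt-O(\log n/\e)$. Run with parameter $\e/2$, it is $(1-\e)$-competitive whenever $\opt\ge20\ln n/\e^2$.
\end{theorem}

The proof consists of two statements, each true in expectation up to a factor $1-\e/2$ and an additive $\ln n/\e$.
\begin{enumerate}
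\item Greedy earns on the first half of the input what the optimal allocation earns on the second half. This holds because the next item can be swapped with any item of the second half.
\item The optimal allocation earns $\opt/2$ on the second half. This holds because, once the two halves are paired up, independent coins decide which items come late.
\end{enumerate}
The only analytic facts used are the convexity of the exponential and $1-z\le e^{-z}\le1-z+z^2/2$ for $z\ge0$. We need no gradient estimates, no concentration or comparison theorem for sampling without replacement, and no sum of time-dependent errors. Table~\ref{tab} compares the ingredients with those of earlier proofs. Changing one line gives the same bound for a deterministic integral algorithm (Section~\ref{sec:int}).

\begin{table}[t]
\centering\small
\caption{Ingredients of random-order analyses. The first three rows treat related or more general problems, and \cite{GM} proves high-probability bounds.}\label{tab}
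\medskip
\begin{tabular}{@{}lp{4.3cm}p{6.6cm}@{}}
\toprule
\emph{Proof} & \emph{Deterministic part} & \emph{Probabilistic part}\\
\midrule
Gupta--Molinaro \cite{GM} & experts regret bound & maximal Bernstein inequality without replacement\\
Agrawal--Devanur \cite{AD} & Fenchel duality, regret bound & tail bound without replacement for every suffix, then summed\\
Molinaro \cite{Mol} & gradient stability, regret bound & correlation lemma at every step, proved with Hoeffding's comparison theorem\\
Hajiaghayi et al.\ \cite{HKPS} & gradient stability, gradient comparison & correlation lemma at every step; Chernoff bound for rounding\\
This paper & one potential inequality & one swap, one product over fair coins\\
\bottomrule
\end{tabular}
\end{table}

It is shown in~\cite{HKPS} that a ratio of $1-\e$ requires $\opt=\Omega(\log n/\e)$, and the correct dependence on $\e$ is left open there. A variant of their instance settles it. This result is independent of the proof of Theorem~\ref{thm:intro}.

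\begin{theorem}[Random Order: Lower Bound]
For $n\ge21$ and $\e\in(0,1/4)$, a competitive ratio of $1-\e$ requires $\opt=\Omega(\log n/\e^2)$.
\end{theorem}

\subsection{Related Work}

Offline, the problem was named by Bansal and Sviridenko~\cite{BS}. Bez\'akov\'a and Dani~\cite{BD} had shown how to come within one item's value of the optimum.

\paragraph{Online Assignment.}
Devanur, Jain, Sivan and Wilkens~\cite{DJSW} used exponential potentials for allocation with i.i.d.\ arrivals, and Kawase and Sumita~\cite{KS} studied the max-min objective for i.i.d.\ and adversarial arrivals. Gupta and Molinaro~\cite{GM} and Agrawal and Devanur~\cite{AD} treated random order by reductions to online learning. The halfway restart appears in~\cite{GM}, and Molinaro~\cite{Mol} combined it with a smoothed greedy rule for load balancing.

The proofs closest to ours are Molinaro's and its max-min counterpart in~\cite{HKPS}. Both rest on a correlation lemma (Lemma~3.1 of~\cite{Mol}, Lemma~2.5 of~\cite{HKPS}), which at time $t$ controls the average of the $m-t+1$ unseen items. Molinaro derives it from a regret bound and Hoeffding's comparison of sampling with and without replacement~\cite{Hoe}. The derivation in the arXiv version of~\cite{HKPS} omits that comparison, but it uses $\E\,\phi(X)\ge\phi(\E X)$ for a concave $\phi$, which is Jensen's inequality reversed. Hoeffding's theorem repairs this step. Our proof does not use the lemma.

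\paragraph{Symmetrization.}
The individual devices in our proof are classical. The potential inequality is the usual one for multiplicative weights~\cite{FS,DJSW}. Comparing with a second sample, and exchanging paired elements by coin flips, is the symmetrization method of Vapnik and Chervonenkis~\cite{VC}. Related exchanges occur in the study of gradient methods without replacement~\cite{Sha} and of online algorithms with samples~\cite{RWW,FSW}. Our contribution is the observation that the restart supplies such a second sample, and that this replaces the correlation lemma.

\section{Smooth Greedy in the Random Order Model}

Fix $\e\in(0,1)$, let $h=\lfloor m/2\rfloor$, and define the potential
\[
  W(u)=\sum_{i=1}^n e^{-\e u_i}.
\]
Algorithm~\ref{alg} splits each item so as to make the potential as small as possible, and forgets its history after $h$ items. It is the algorithm of~\cite{HKPS}, where the same rule is phrased as maximizing $-\frac1\e\ln W$. Since $W$ is strictly convex, the vector $v^t\circ x^t$ does not depend on how ties are broken.

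\begin{algorithm}[h]
\DontPrintSemicolon
$L\gets0$\;
\For{$t=1,\dots,m$}{
  \lIf{$t=h+1$}{$L\gets0$}
  allocate item $t$ by an $x^t\in\Delta^n$ that minimizes $W(L+v^t\circ x^t)$\;
  $L\gets L+v^t\circ x^t$\;
}
\caption{Smooth greedy with restart \cite{HKPS}}\label{alg}
\end{algorithm}

\subsection{Algorithm Analysis}

\begin{theorem}\label{thm:main}
In the random order model, the value $\alg=\min\sum_{t=1}^m v^t\circ x^t$ of Algorithm~\ref{alg} satisfies
\[
  \E[\alg]\ \ge\ (1-\e)\,\opt-\frac{4\ln n}{\e}-1 .
\]
\end{theorem}

For $n=1$ the algorithm is optimal, and for $n\ge2$ we have $1\le2\ln n/\e$. The additive regret is therefore $O(\log n/\e)$. With parameter $\e/2$ the total loss is at most $\e\,\opt/2+10\ln n/\e$, which gives the rest of Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor}
Algorithm~\ref{alg} with parameter $\e/2$ is $(1-\e)$-competitive whenever $\opt\ge20\ln n/\e^2$.
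\end{corollary}

Theorem~\ref{thm:main} is trivial for $m\le1$, so assume $h\ge1$. Put $\gamma=1-e^{-\e}$ and $c=\gamma/\e$, so that $1-\e/2\le c\le1$. By convexity,
\begin{equation}\label{eq:chord}
  e^{-\e z}\le1-\gamma z\qquad\text{for }0\le z\le1.
\end{equation}
Let $L^t=\sum_{\tau\le t}v^\tau\circ x^\tau$ be the algorithm's value vector after $t\le h$ items. Let $B=\sum_{s=h+1}^{2h}a^s$ be the value vector of the optimal allocation on the second half.

\begin{lemma}[Swapping]\label{lem:swap}
$\displaystyle \E[\min L^h]\ \ge\ c\,\E[\min B]-\frac{\ln n}{\e}$.
\end{lemma}

\begin{proof}
For $t\le h$ define $p^t\in\Delta^n$ by $p^t_i=e^{-\e L^{t-1}_i}/W(L^{t-1})$. The algorithm could have chosen $\bar x^t$, so by \eqref{eq:chord},
\begin{equation}\label{eq:step}
  W(L^t)\ \le\ W(L^{t-1}+a^t)\ \le\ W(L^{t-1})\bigl(1-\gamma\ip{p^t}{a^t}\bigr).
\end{equation}
Since $W(0)=n$, it follows that $e^{-\e\min L^h}\le W(L^h)\le n\exp\bigl(-\gamma\sum_{t\le h}\ip{p^t}{a^t}\bigr)$. Taking logarithms,
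\begin{equation}\label{eq:pot}
  \min L^h\ \ge\ c\sum_{t=1}^h\ip{p^t}{a^t}-\frac{\ln n}{\e}.
\end{equation}
Now let $t\le h<s\le2h$, and swap the items in positions $t$ and $s$. The order is still uniformly random, and $p^t$ is unchanged because it depends only on the first $t-1$ items. Hence $\E\ip{p^t}{a^t}=\E\ip{p^t}{a^s}$. Averaging over $s$ and using $p^t\in\Delta^n$ gives
\[
  \E\ip{p^t}{a^t}\ =\ \frac1h\,\E\ip{p^t}{B}\ \ge\ \frac1h\,\E[\min B].
\]
Substituting this in the expectation of \eqref{eq:pot} proves the lemma.
\end{proof}

\begin{lemma}[Pairing]\label{lem:pair}
$\displaystyle \E[\min B]\ \ge\ c\,\frac{\opt-1}{2}-\frac{\ln n}{\e}$.
\end{lemma}

\begin{proof}
For each $t\le h$, condition on the unordered pair of items in positions $t$ and $h+t$. All $2^h$ ways of ordering these pairs are equally likely. The pairs contain all items but at most one, so for every agent $i$, by \eqref{eq:chord},
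\[
  \E\bigl[e^{-\e B_i}\bigm|\text{pairs}\bigr]
  =\prod_{t=1}^h\frac{e^{-\e a^t_i}+e^{-\e a^{h+t}_i}}2
  \le\prod_{t=1}^h\Bigl(1-\gamma\,\frac{a^t_i+a^{h+t}_i}2\Bigr)
  \le e^{-\gamma(\opt-1)/2}.
\]
By Jensen's inequality,
\[
  e^{-\e\,\E[\min B]}\ \le\ \E\,e^{-\e\min B}\ \le\ \sum_{i=1}^n\E\,e^{-\e B_i}\ \le\ n\,e^{-\gamma(\opt-1)/2}.
\]
Taking logarithms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Because of the restart, the value vector that the algorithm collects in positions $h+1,\dots,2h$ has the same distribution as $L^h$. The minimum of a sum is at least the sum of the minima, and a leftover item can only help. By the two lemmas and $1-\e\le c^2\le c\le1$,
\[
  \E[\alg]\ \ge\ 2\,\E[\min L^h]\ \ge\ c^2(\opt-1)-\frac{4\ln n}{\e}\ \ge\ (1-\e)\,\opt-\frac{4\ln n}{\e}-1.\qedhere
\]
\end{proof}

The term $-1$ accounts only for the unpaired item, and can be dropped when $m$ is even.

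\subsection{Online Integral Algorithm}\label{sec:int}

In~\cite{HKPS}, an integral allocation is obtained by randomized rounding. Here it is enough to restrict the greedy choice to whole items.

\begin{theorem}
Theorem~\ref{thm:main} and Corollary~\ref{cor} remain true if Algorithm~\ref{alg} minimizes only over $x^t\in\{\mathbf e_1,\dots,\mathbf e_n\}$, breaking ties by smallest index.
\end{theorem}

\begin{proof}
The best agent is at least as good as an agent drawn from $\bar x^t$. So, by \eqref{eq:chord},
\begin{align*}
  W(L^t)\le\sum_i\bar x^t_i\,W(L^{t-1}+v^t_i\mathbf e_i)
  &=W(L^{t-1})\Bigl(1-\sum_i p^t_i\,\bar x^t_i\bigl(1-e^{-\e v^t_i}\bigr)\Bigr)\\
  &\le W(L^{t-1})\bigl(1-\gamma\ip{p^t}{a^t}\bigr).
\end{align*}
This replaces \eqref{eq:step}, and the rest of the proof is unchanged.
\end{proof}

\section{A Tight Random Order Lower Bound}

\begin{theorem}\label{thm:lower}
Let $n\ge21$ and $\e\in(0,1/4)$, and let $k$ be an integer with $1\le k\le\ln n/(192\e^2)$. For every online algorithm, even a randomized and fractional one, there is an instance with $\opt=k$ on which $\E[\alg]<(1-\e)\opt$ in the random order model.
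\end{theorem}

As in~\cite{HKPS}, a \emph{private} item is worth $1$ to one agent and $0$ to the others, and a \emph{public} item is worth $1$ to everyone. In their instance, one agent has no private items. We give that agent only slightly fewer than the others, so that she cannot be recognized during the first half of the input. The proof uses a second-moment bound on a likelihood ratio, a standard method in hypothesis testing~\cite[Chapter~2]{Tsy}. A threshold of the same order is known for online packing~\cite{AWY}, where one decision may affect many constraints.

\begin{proof}
Let $d=\lfloor4\e k\rfloor+1$, so that $4\e k<d\le k$. We also have $d^2\le\frac13k\ln n$. If $d=1$, this holds because $\ln n>3$. Otherwise $d\le8\e k$, and it follows from the bound on $k$.

For $j\in[n]$, instance $I_j$ has $d$ public items, $k-d$ private items for agent $j$, and $k$ private items for each other agent. Every $I_j$ has $m=nk$ and $\opt=k$. Write $\E_j$ for expectation under $I_j$.

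Generate the order by giving the items independent uniform times in $[0,1]$, and call an item \emph{early} if its time is below $1/2$. Let $N$ count the early public items, and let $X_i$ count the early private items of agent $i$. Given $(X,N)$, the early items come in uniformly random order, whatever the instance. So the conditional expected amount $y_i(X,N)$ of early public items given to agent $i$ does not depend on the instance, and $\sum_iy_i\le N$. For counts that occur in no instance, set $y=0$. Agent $j$ can receive value only from her private items, the late public items, and her share of the early public items. Hence
\begin{equation}\label{eq:lb}
  \E_j[\alg]\ \le\ (k-d)+\frac d2+\E_j[y_j].
\end{equation}

Let $Q$ be the law under which $N\sim\Bin(d,\frac12)$ and all $X_i\sim\Bin(k,\frac12)$ are independent. The law of $(X,N)$ under $I_j$ differs only in that $X_j\sim\Bin(k-d,\frac12)$. Its density with respect to $Q$ is $\Lambda(X_j)$, where $\Lambda(x)=0$ for $x>k-d$, and otherwise
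\[
  \Lambda(x)=2^d\,\frac{\binom{k-d}{x}}{\binom kx}
  =\prod_{r=0}^{d-1}\frac{2(k-x-r)}{k-r}
  \le\Bigl(1+\frac{k-2x}k\Bigr)^{d}\le e^{d(k-2x)/k}.
\]
Under $I_j$, the variable $k-2X_j$ is $d$ plus a sum of $k-d$ independent random signs. Using $\cosh z\le e^{z^2/2}$, we get
\[
  \E_Q\bigl[\Lambda(X_j)^2\bigr]=\E_j\bigl[\Lambda(X_j)\bigr]
  \le e^{d^2/k}\cosh(d/k)^{k-d}\le e^{3d^2/(2k)}\le\sqrt n .
\]
Therefore $\E_Q[\max_j\Lambda(X_j)]\le\bigl(\sum_j\E_Q[\Lambda(X_j)^2]\bigr)^{1/2}\le n^{3/4}$. Since $N$ is independent of $X$,
\[
  \frac1n\sum_j\E_j[y_j]
  =\frac1n\,\E_Q\Bigl[\sum_j\Lambda(X_j)\,y_j\Bigr]
  \le\frac1n\,\E_Q\Bigl[N\max_j\Lambda(X_j)\Bigr]
  \le\frac d2\,n^{-1/4}\le\frac d4 .
\]
So some $j$ has $\E_j[y_j]\le d/4$. For this $j$, inequality \eqref{eq:lb} gives $\E_j[\alg]\le k-d/4<(1-\e)k$.
\end{proof}

Together, Corollary~\ref{cor} and Theorem~\ref{thm:lower} place the threshold for a ratio of $1-\e$ at $\opt=\Theta(\log n/\e^2)$. Both come from looking at half of the input. Above the threshold, a random half already gives every agent almost $\opt/2$. Below it, a random half need not reveal which agent is in need.

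\end{document}
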